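\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\US}{\mathrm{US}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\CVNRD}{\mathrm{CVNRD}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calB}{\mathcal{B}}

\title{A Short Proof of the Sparsification Theorem for Real-Valued Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{real-valued code} is a set $C\subseteq\R_{\ge0}^m$, and a sparsifier of $C$ is a weighted set of coordinates that preserves the sum of every codeword up to a factor $1\pm\eps$. The main theorem of Khanna, Putterman, and Sudan (2026) bounds sparsifier size from above and below by \emph{continuous-valued non-redundancy} ($\CVNRD$). We give a short proof of both directions, using only the Sauer--Shelah lemma and Hoeffding-type bounds.

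The upper bound as printed needs a correction, and we give a counterexample to it. It suffices to let entries below an $m^{-3}$ fraction of a block's scale count as zero in the definition of $\CVNRD$. We obtain: (1) the corrected upper bound for every code, with better parameters; (2) the printed upper bound for every code of quasi-polynomial aspect ratio, and in general up to an unavoidable factor logarithmic in the aspect ratio; and (3) the printed lower bound, strengthened from unbiased random sparsifiers to all sparsifiers, as those authors conjectured.
\end{abstract}

\section{Introduction}

Let $C\subseteq\R_{\ge0}^m$ be a possibly infinite set of vectors, called codewords. We would like to estimate the sum of the entries of every codeword from one small, reweighted set of coordinates. This note gives a short proof of the theorem of Khanna, Putterman, and Sudan~\cite{KPS26}, which says how many coordinates are needed.

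\subsection{Background}

Cut sparsification~\cite{BK96} and spectral sparsification~\cite{ST11} are both instances of this problem: the coordinates are the edges of a graph, and a codeword lists what each edge contributes to one cut or to one value of the Laplacian form.

\paragraph{Boolean Codes.}
Linear codes have sparsifiers of size nearly linear in their dimension~\cite{KPS24}. For arbitrary $C\subseteq\{0,1\}^m$, Brakensiek and Guruswami~\cite{BG25} replaced dimension by \emph{non-redundancy}, the order of the largest identity submatrix. Lovett, Meka, and Wang~\cite{LMW26} simplified and sharpened that result, and Brakensiek, Guruswami, and Putterman~\cite{BGP26} did the same for its weighted counterpart. These works concern Boolean codes.

\paragraph{Real-Valued Codes.}
Over the reals there are further obstructions, such as $\{1,2\}^m$. The parameter $\CVNRD$ of~\cite{KPS26} measures nearly block-diagonal arrangements of such two-valued cubes. The only earlier argument we know for its relation to sparsifiability is in Sections~3 and~6 of~\cite{KPS26}. It removes a separate set of coordinates for each scale, multiplicity, and boundary offset, and it treats small multiplicities separately. It then turns large covering numbers into an obstruction through the fat-shattering bound of~\cite{ABCH97}, Natarajan's lemma, and a long sequence of cleaning steps.

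\subsection{Our Contributions}

Throughout, $m\ge2$, logarithms are base $2$, and $c(S)=\sum_{j\in S}c_j$. As in~\cite{KPS26}, codes are closed under multiplication by positive scalars.

\begin{definition}
A \emph{$(1\pm\eps)$-sparsifier} of $C|_S$ is a set $T\subseteq S$ with weights $w_j\ge0$ such that $\sum_{j\in T}w_jc_j\in(1\pm\eps)\,c(S)$ for all $c\in C$. Let $\US(C,\eps)$ be the maximum over $S\subseteq[m]$ of the least possible $|T|$.

A \emph{random sparsifier} of $C|_S$ is a random $w\in\R_{\ge0}^S$, with $\E w_j=1$ for all $j$, that is a sparsifier with probability at least $1-1/m$. Let $\RS(C,\eps)$ be the maximum over $S$ of the least possible expected support size.
\end{definition}

We state the definition of $\CVNRD$ with one extra parameter $\tau$.

\begin{definition}\label{def:cvnrd}
Let $\gamma,\chi,\rho\in(0,1]$ and $\tau\in[0,1)$. A \emph{block} of $C$ is a nonempty set $A\subseteq[m]$, together with a \emph{height} $b>0$ and codewords $c^B\in C$ for $B\subseteq A$, such that:
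\begin{enumerate}
\item \emph{(Singletons)} If $A=\{j\}$, then $c^\emptyset=c^A$ and $c^A_j=b$.
\item \emph{(Shattering)} If $|A|\ge2$, there is an $a$ with $0\le a<(1-\gamma)b$ such that, for every $B\subseteq A$,
\[
c^B_j\in[b,(1+\gamma\chi)b]\ \text{ for } j\in B,\qquad
c^B_j\in\begin{cases}[a,(1+\gamma\chi)a]&\text{if }a>0\\ [0,\tau b]&\text{if }a=0\end{cases}\ \text{ for } j\in A\setminus B.
\]
\end{enumerate}
A \emph{witness} is a family of disjoint blocks $A_1,\dots,A_p$, of heights $b_1,\dots,b_p$, in which every codeword $c$ of the $i$th block satisfies
\[
c(A_{\ne i})\le\rho\, b_i|A_i|\qquad\text{and}\qquad c_j\le\rho\, b_i\ \text{ for all }j\in A_{\ne i}.
\]
Here $A_{\ne i}=\bigcup_{k\ne i}A_k$. Let $\CVNRD_\tau(C,\gamma,\chi,\rho)$ be the largest value of $\sum_i|A_i|$ over all witnesses.
\end{definition}

The parameter of~\cite{KPS26} is exactly $\CVNRD_0$, and $\CVNRD_0\le\CVNRD_\tau$. With $\eps'=\eps^4/(10^{13}\log^8m)$, Theorem~1.1 of~\cite{KPS26} asserts that, for all $\chi,\rho\in(0,1]$,
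\begin{align}
\US(C,\eps)&\le \frac{\CVNRD_0(C,\eps',\chi,\rho)}{\chi^6\rho}\cdot\mathrm{poly}(\log m,\eps^{-1}),\label{eq:kps-upper}\\
\RS(C,\eps)&\ge\Omega\!\left(\eps\cdot\CVNRD_0\!\left(C,10\eps,\frac1{100\log^2m},\frac{\eps}{100\log^2m}\right)\right).\label{eq:kps-lower}
\end{align}

\subsubsection{A Necessary Correction}

Taken literally, \eqref{eq:kps-upper} is false. When $\tau=0$, the low entries of a block must agree with each other multiplicatively, however small they are. Replacing zeros by tiny, very different numbers therefore destroys blocks without making the code easier to sparsify. Call $\sup c_i/c_j$, taken over $c\in C$ and nonzero entries $c_i,c_j$, the \emph{aspect ratio} of $C$.

\begin{proposition}\label{prop:counter}
For every $n\ge3$ there is a code $C$ of length $m=n^2$ and aspect ratio $n3^n$ such that $\US(C,1/10)\ge m/2$, while $\CVNRD_0(C,\gamma,\chi,\rho)\le4\sqrt m+3$ for all $\gamma,\chi,\rho\in(0,1]$.
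\end{proposition}

The proof in~\cite{KPS26} scales each codeword to have maximum entry $m^3$, and the last claim of its Section~6.4.1 sorts only the interval $[1,m^3]$ into buckets. Entries in $(0,1)$ are not accounted for there. Taking $\tau=m^{-3}$ gives such entries a bucket of their own, and we regard this as the intended statement. The applications in~\cite{KPS26} to graphs and hypergraphs use only an upper bound on the low entries of a block, so they are insensitive to this change.

\subsubsection{The Classification}

\begin{theorem}[Upper bound]\label{thm:upper}
Let $C\subseteq\R_{\ge0}^m$, $\eps\in(0,1)$, $\chi,\rho\in(0,1]$, $0<\tau\le1/m$, and $0<\gamma\le\eps/(24\log m)$. Then
\[
\US(C,\eps)\le O\!\left(\frac{\log(1/\tau)\log^7m}{\gamma^4\chi^2\rho}\cdot\CVNRD_\tau(C,\gamma,\chi,\rho)\right).
\]
If $C$ has aspect ratio at most $1/\tau$, the same bound holds with $\CVNRD_0$ in place of $\CVNRD_\tau$.
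\end{theorem}

Setting $\gamma=\eps'$ and $\tau=m^{-3}$ gives the corrected form of \eqref{eq:kps-upper} for every code, with $\chi^2$ in place of $\chi^6$. For a code of aspect ratio $R$, setting $\tau=1/(mR)$ gives \eqref{eq:kps-upper} with an extra factor $\log(2R)$. In particular, \eqref{eq:kps-upper} holds as printed whenever $R\le2^{\mathrm{polylog}(m)}$. Proposition~\ref{prop:counter} shows that the extra factor is needed, up to $\mathrm{polylog}(m)$. One may also take the much larger gap $\gamma=\eps/(24\log m)$, for which the prefactor with $\tau=m^{-3}$ is $O(\log^{12}m/(\eps^4\chi^2\rho))$.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $C\subseteq\R_{\ge0}^m$, $0<\eps\le1/10$, $0<\chi\le1/20$, $0<\rho\le\eps/4$, and $0\le\tau\le1-10\eps$. Then
\[
2\,\RS(C,\eps)\ \ge\ \US(C,\eps)\ \ge\ \tfrac14\,\CVNRD_\tau(C,10\eps,\chi,\rho).
\]
\end{theorem}

The case $\tau=0$ gives \eqref{eq:kps-lower} without the factor $\eps$; the condition $10\eps\le1$ is needed for the right side of \eqref{eq:kps-lower} to be defined. The second inequality proves the conjecture, made after Theorem~1.1 of~\cite{KPS26}, that $\CVNRD$ is a lower bound for arbitrary sparsifiers.

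\subsection{Technical Overview}

\paragraph{One Peeled Set.}
Like~\cite{KPS24,BG25,KPS26}, we repeatedly set aside a few coordinates and halve the rest. The main simplification is the choice of what to set aside. Normalize codewords to have sum $1$, and call a block \emph{dense} if its height times its size is at least $1/K$, for a suitable $K$. We peel a maximal disjoint family of dense blocks. This one rule covers all scales and all block sizes, and the peeled blocks already have the narrow windows that Definition~\ref{def:cvnrd} requires. Two things remain to be shown.

\paragraph{The Rest Can Be Halved.}
In the absence of dense blocks, the level sets $\{j:c_j\ge t\}$ are approximated by a small family of sets (Lemma~\ref{lem:sandwich}). Random signs balance that family, and integrating over $t$ balances every codeword. Entries near a threshold need no special treatment, since their contribution integrates to $O(\gamma)$.

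Lemma~\ref{lem:sandwich} is a multi-symbol version of the disambiguation theorem of Alon, Hanneke, Holzman, and Moran~\cite[Theorem~12]{AHHM21}, and its proof adapts their halving argument. The counting of shattered sets goes back to Pajor~\cite{Paj85}, and the counting of cubes over larger alphabets appears in~\cite{ABCH97,CH98}. Disambiguation has been applied to thresholded real-valued classes in learning theory~\cite{Lon01,AMMSW26}. The general principle that signs can be balanced unless a large set is shattered is classical; see~\cite{MV03}. We use none of these results as a black box.

\paragraph{The Peeled Set Is Small.}
Dense blocks can be thinned to a witness (Lemma~\ref{lem:thin}). We take from~\cite[Section~3]{KPS26} the idea of subsampling blocks, fixing a popular off-block pattern, and applying Sauer--Shelah. Here this is done once, for blocks of arbitrary sizes, and a single deletion replaces their two triangularization passes.

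\paragraph{The Lower Bound.}
As in~\cite{KPS26}, we test a sparsifier on codewords that are high exactly on the retained coordinates. The new step is to add these codewords over all blocks, after discarding the coordinates that receive much off-block weight. This removes the need for unbiasedness.

\section{Preliminaries}

A set of size at most $m$ has at most $(m+1)^d$ subsets of size at most $d$, for every real $d\ge0$. A family $\calB$ of subsets of $A$ \emph{shatters} $A'\subseteq A$ if every subset of $A'$ equals $B\cap A'$ for some $B\in\calB$.

\begin{lemma}[Sauer--Shelah~\cite{Sau72,She72}]\label{lem:ss}
If $|A|=d$ and $\calB\subseteq2^A$ has more than $\sum_{k\le s}\binom dk$ members, then $\calB$ shatters a set of size greater than $s$.
\end{lemma}

We take $s=d/4$, for which Hoeffding's inequality~\cite{Hoe63} gives $\sum_{k\le d/4}\binom dk\le e^{-d/8}2^d$.

We also use the standard maximal inequality. If $\sigma_j\in\{\pm1\}$ are independent uniform signs and $\calX$ is a nonempty finite family of sets of size at most $s$, then
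\begin{equation}\label{eq:max}
\E\max_{X\in\calX}|\sigma(X)|\le\sqrt{2s\ln(2|\calX|)}.
\end{equation}
Indeed, Jensen's inequality and $\cosh\lambda\le e^{\lambda^2/2}$ give $\exp(\lambda\,\E\max_X|\sigma(X)|)\le2|\calX|e^{\lambda^2s/2}$ for every $\lambda>0$, and \eqref{eq:max} follows by optimizing $\lambda$.

\section{Warm-Up: $\CVNRD$ Is a Lower Bound for All Sparsifiers}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A random sparsifier succeeds with probability at least $1/2$, which gives the first inequality.\footnote{This remains true if the success probability for $C|_S$ is read as $1-1/|S|$. The maximum defining $\US$ is always attained with $|S|\ge2$: if $\US(C,\eps)\le1$, it is attained by $S=[m]$.}

For the second, put $\gamma=10\eps$ and $\alpha=\gamma\chi+\rho\le3\eps/4$. Take a nonempty witness $A_1,\dots,A_p$, let $W$ be its union, and rescale its codewords $c^{i,B}$ so that every height is $1$. For $T\subseteq W$ define
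\[
v^T=\sum_{i:\ T\cap A_i\ne\emptyset}c^{i,T\cap A_i}.
\]
The $i$th summand lies in $[1,1+\gamma\chi]$ on $A_i\cap T$, is at most $1-\gamma+\gamma\chi$ on $A_i\setminus T$, and has total at most $\rho|A_i|$ on $W\setminus A_i$. Hence, whenever $T\subseteq S\subseteq W$,
\begin{equation}\label{eq:vT}
v^T_j\ge1\ \text{ for }j\in T,\qquad v^T(S)\le(1-\gamma)|S|+\gamma|T|+\alpha|W|.
\end{equation}
In particular, the numbers $v^W_j-1$, for $j\in W$, are nonnegative with average at most $\alpha$. So the set $S=\{j\in W:v^W_j\le1+2\alpha\}$ has size at least $|W|/2$.

Let $(T,w)$ be any $(1\pm\eps)$-sparsifier of $C|_S$. By linearity it also approximates sums of codewords. Testing it on $v^W$ and on $v^T$, and using \eqref{eq:vT}, we get
\begin{align*}
(1-\eps)|S|&\le\sum_{j\in T}w_jv^W_j\le(1+2\alpha)\,w(T),\\
w(T)&\le\sum_{j\in T}w_jv^T_j\le(1+\eps)\big((1-\gamma+2\alpha)|S|+\gamma|T|\big).
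\end{align*}
Since $\frac{1-\eps}{(1+\eps)(1+2\alpha)}\ge1-2\eps-2\alpha$, these combine to
\[
\gamma|T|\ge(\gamma-2\eps-4\alpha)|S|\ge5\eps|S|.
\]
Thus $|T|\ge|S|/2\ge|W|/4$.
\end{proof}

\section{Sparsifying Real-Valued Codes}

In this section we prove Theorem~\ref{thm:upper}, and we fix its parameters. Let $\tau'=0$ if $C$ has aspect ratio at most $1/\tau$, and let $\tau'=\tau$ otherwise. All blocks below have parameters $\gamma,\chi,\tau'$. It suffices to prove the bound in terms of
\[
D=\CVNRD_{\tau'}(C,\gamma,\chi,\rho).
\]
We may assume that $C$ has a nonzero codeword, so that $D\ge1$. As $\US(C,\eps)\le m$, we may then also assume $\log(1/\tau)/(\gamma\chi)\le m$. In particular, $1/m\le\gamma$. For a large absolute constant $\kappa\ge1$, set
\[
\Lambda=\frac{\log(1/\tau)\log^3m}{\gamma^2\chi^2},\qquad K=\frac{\kappa\Lambda\log^2m}{\gamma^2}.
\]

\subsection{Key Lemma Statement}

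\begin{lemma}[Halving]\label{lem:halve}
For every $S\subseteq[m]$ there are disjoint $U,S'\subseteq S$ with $|U|=O(DK\log m/\rho)$ and $|S'|\le|S|/2$ such that
\[
|c(U)+2c(S')-c(S)|\le6\gamma\,c(S)\qquad\text{for all }c\in C.
\]
\end{lemma}

We first derive the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Given $S_0\subseteq[m]$, apply Lemma~\ref{lem:halve} to $S_k$ to obtain $U_k$ and $S_{k+1}$, for $k=0,1,\dots$. After $r=\lfloor\log m\rfloor+1\le2\log m$ rounds, $S_r$ is empty. For $c\in C$ let
\[
\Phi_k=\sum_{i<k}2^ic(U_i)+2^kc(S_k).
\]
Then $\Phi_0=c(S_0)$ and $|\Phi_{k+1}-\Phi_k|\le6\gamma\,2^kc(S_k)\le6\gamma\Phi_k$. Since $6\gamma r\le\eps/2$, we have $\Phi_r\in(1\pm\eps)c(S_0)$. So giving weight $2^i$ to $U_i$ sparsifies $C|_{S_0}$. The number of coordinates used is $O(DK\log^2m/\rho)$, as claimed.
\end{proof}

\subsection{Sandwiching Level Sets}

\begin{lemma}\label{lem:sandwich}
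Let $\Sigma_0,\Sigma_1$ be disjoint subsets of a finite alphabet $\Sigma$, let $|V|\le m$, and let $F\subseteq\Sigma^V$ be nonempty. Suppose that $|A|\le d$ whenever $\{a,b\}^A\subseteq F|_A$ with $a\in\Sigma_0$ and $b\in\Sigma_1$. Then there is a family $\calX$ of subsets of $V$ with
\[
\log|\calX|\le d\,|\Sigma_0||\Sigma_1|\log(m+1)\log(m|\Sigma|+1)
\]
such that, for every $x\in F$, some $X\in\calX$ satisfies $\{j:x_j\in\Sigma_1\}\subseteq X\subseteq\{j:x_j\notin\Sigma_0\}$.
\end{lemma}

\begin{proof}
A \emph{cube} of $G\subseteq F$ is a set $A\subseteq V$ with a pair $(a_j,b_j)\in\Sigma_0\times\Sigma_1$ for each $j\in A$, such that $\prod_{j\in A}\{a_j,b_j\}\subseteq G|_A$. Let $N(G)$ be the number of cubes. The empty cube shows that $N(G)\ge1$ if $G\ne\emptyset$. A cube is specified by listing, for each pair $(a,b)$, the at most $d$ coordinates that carry it. Hence $N(F)\le(m+1)^{d|\Sigma_0||\Sigma_1|}$.

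Write $G_{j,a}=\{y\in G:y_j=a\}$. For $a\in\Sigma_0$ and $b\in\Sigma_1$ we have
\begin{equation}\label{eq:split}
N(G)\ge N(G_{j,a})+N(G_{j,b}).
\end{equation}
Indeed, a cube of either part is a cube of $G$ that avoids $j$. A cube of both parts yields a second cube of $G$, by adding $j$ with the pair $(a,b)$.

Given $x\in F$, start from $G=F$. While some $j$ has $N(G_{j,x_j})\le N(G)/2$, replace $G$ by $G_{j,x_j}$. As $x$ stays in $G$, there are at most $\log N(F)$ steps. The final $G$ is determined by the pairs $(j,x_j)$ used, so at most $(m|\Sigma|+1)^{\log N(F)}$ sets $G$ arise as $x$ varies. For each of them, put into $\calX$ the set
\[
X=\{j:\ N(G_{j,b})>N(G)/2\text{ for some }b\in\Sigma_1\}.
\]
When the process for $x$ stops, $N(G_{j,x_j})>N(G)/2$ for every $j$. So $x_j\in\Sigma_1$ implies $j\in X$, and by \eqref{eq:split}, $x_j\in\Sigma_0$ implies $j\notin X$.
\end{proof}

\subsection{Defining the Peeled Set}

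Fix $S\subseteq[m]$ and let $C_S=\{c\in C:c(S)=1\}$. We may assume $C_S\ne\emptyset$, since otherwise Lemma~\ref{lem:halve} holds with $U=S'=\emptyset$. Call a block $A\subseteq S$ of height $b$ \emph{dense} if its codewords lie in $C_S$ and $b|A|\ge1/K$. Let $U$ be the union of a maximal family of disjoint dense blocks, and let $V=S\setminus U$. Then $V$ contains no dense block.

\begin{claim}\label{clm:signs}
There is $\sigma\in\{\pm1\}^V$ with $\big|\sum_{j\in V}\sigma_jc_j\big|\le6\gamma$ for all $c\in C_S$.
\end{claim}

\begin{proof}
\emph{Rounding.} Let $\Sigma$ consist of $0$ and those numbers $\tau m^{-2}(1+\gamma\chi)^k$, $k=0,1,\dots$, that are at most $1$. Then
\[
|\Sigma|=O\!\left(\frac{\log(1/\tau)}{\gamma\chi}\right)=O(m),\qquad |\Sigma\cap[m^{-2},1]|=O\!\left(\frac{\log m}{\gamma\chi}\right).
\]
For each $c\in C_S$, round every entry of $c|_V$ down to $\Sigma$, and let $F\subseteq\Sigma^V$ be the set of resulting words. Rounding moves $c|_V$ by at most $\gamma\chi+\tau/m\le2\gamma$ in $\ell_1$. Every $x\in F$ has $x(V)\le1$, and its entries are below $1/K$ because $V$ contains no dense singleton.

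An entry rounded to $a>0$ lies in $[a,(1+\gamma\chi)a]$, and an entry rounded to $0$ lies in $[0,\tau'm^{-2}]$. The latter is clear if $\tau'=\tau$. If $\tau'=0$, it holds because each $c\in C_S$ has an entry of at least $1/m$, so its nonzero entries are at least $\tau/m$.

\medskip\noindent
\emph{One threshold.} For $t\in J=[m^{-2},1/K]$, let $\Sigma_0=\{a\in\Sigma:a<(1-\gamma)t\}$ and $\Sigma_1=\{b\in\Sigma:b\ge t\}$. Suppose $\{a,b\}^A\subseteq F|_A$ with $a\in\Sigma_0$, $b\in\Sigma_1$, and $|A|\ge2$. By the previous paragraph, $A$ is a block of height $b\ge t$ with codewords in $C_S$. It is not dense, so $|A|<1/(Kt)$. As $1/(Kt)\ge1$, Lemma~\ref{lem:sandwich} applies with $d=1/(Kt)$. It gives a family $\calX_t$ with $\ln(2|\calX_t|)=O(\Lambda/(Kt))$ such that each $x\in F$ has some $X\in\calX_t$ with
\begin{equation}\label{eq:sandwich}
\{j:x_j\ge t\}\subseteq X\subseteq\{j:x_j\ge(1-\gamma)t\}.
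\end{equation}
We use one smallest such family for each of the finitely many pairs $(\Sigma_0,\Sigma_1)$, so $\calX_t$ is a step function of $t$. Every $X\in\calX_t$ then satisfies \eqref{eq:sandwich} for some $x$, and so $|X|\le2/t$.

Let $M_t=\max_{X\in\calX_t}|\sigma(X)|$. For uniformly random signs, \eqref{eq:max} gives $\E M_t=O(\sqrt{\Lambda/K}/t)$. Therefore
\[
\E\int_JM_t\,dt=O\big(\sqrt{\Lambda/K}\,\log m\big)=O(\gamma/\sqrt\kappa).
\]
For $\kappa$ large enough we can thus fix $\sigma$ with $\int_JM_t\,dt\le\gamma$.

\medskip\noindent
\emph{All thresholds.} For $x\in F$ we have $\sum_j\sigma_jx_j=\int_0^{1/K}\sigma(\{j:x_j\ge t\})\,dt$. The range $t<m^{-2}$ contributes at most $1/m\le\gamma$ in absolute value. For $t\in J$, \eqref{eq:sandwich} gives
\[
|\sigma(\{j:x_j\ge t\})|\le M_t+|\{j:(1-\gamma)t\le x_j<t\}|.
\]
Coordinate $j$ is counted in the last term for an interval of $t$ of length $\gamma x_j/(1-\gamma)\le2\gamma x_j$. So that term integrates to at most $2\gamma$, and $|\sum_j\sigma_jx_j|\le4\gamma$. Undoing the rounding adds at most $2\gamma$.
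\end{proof}

\subsection{Bounding the Size of the Peeled Set}

\begin{lemma}\label{lem:thin}
Let $A_1,\dots,A_p$ be disjoint blocks with heights $b_i$ and union $U$. Suppose every codeword $c^{i,B}$ of the $i$th block satisfies $c^{i,B}(U)\le Kb_i|A_i|$. Then $|U|=O(DK\log m/\rho)$.
\end{lemma}

\begin{proof}
Put $\theta=1/(16\ln(m+1))\le1/16$ and $q=\theta\rho/(40K)$.

\medskip\noindent
\emph{Subsampling.} Keep each block independently with probability $q$, and let $W$ be the union of the kept blocks. Call a kept block $A_i$ \emph{good} if the average of $c^{i,B}(W\setminus A_i)$ over all $B\subseteq A_i$ is at most $2qKb_i|A_i|=\theta\rho b_i|A_i|/20$. By Markov's inequality, a block is good with probability at least $1/2$ given that it is kept. Fix an outcome in which the good blocks have total size $n\ge q|U|/2$, and drop all other blocks.

\medskip\noindent
\emph{Fixing the large off-block entries.} Let $A_i$ be good and $d=|A_i|$. By Markov's inequality again, at least $0.95\cdot2^d$ sets $B\subseteq A_i$ satisfy
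\begin{equation}\label{eq:light}
c^{i,B}(W\setminus A_i)\le\theta\rho\, b_i|A_i|.
\end{equation}
For each of them, the set $\{j\in W\setminus A_i:c^{i,B}_j>\rho b_i\}$ has size at most $\theta d$. There are at most $(m+1)^{\theta d}=e^{d/16}$ possibilities for this set. So one possibility $H_i$ is shared by a family $\calB_i$ of sets $B$ satisfying \eqref{eq:light}, with
\[
|\calB_i|\ge0.95\,e^{-d/16}\,2^d>e^{-d/8}\,2^d.
\]
Here we used $d\ge1$ and $e^{-1/16}<0.95$. By Lemma~\ref{lem:ss}, $\calB_i$ shatters some $A_i'\subseteq A_i$ with $|A_i'|\ge|A_i|/4$.

\medskip\noindent
\emph{Deleting.} Let $A_i''=A_i'\setminus\bigcup_kH_k$, and drop every $i$ with $|A_i''|<\theta|A_i|$. Each of these two operations loses at most $\theta n$ coordinates. The surviving sets $A_i''$ therefore have total size at least $n/4-2\theta n\ge n/8$.

We check that they form a witness. Each $A_i''$ is shattered by $\calB_i$, so it is a block of height $b_i$ with codewords among the $c^{i,B}$, $B\in\calB_i$. (If $A_i''=\{j\}$, use one $B\in\calB_i$ containing $j$, and take the height to be $c^{i,B}_j\ge b_i$.) The other surviving sets lie in $W\setminus A_i$ and avoid $H_i$. On them, each such codeword has entries at most $\rho b_i$, and by \eqref{eq:light} it has total at most $\theta\rho b_i|A_i|\le\rho b_i|A_i''|$.

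Hence $D\ge n/8\ge q|U|/16$, which is the claimed bound.
\end{proof}

\subsection{Concluding the Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:halve}]
Take $U$ and $V$ as above. Every codeword $c$ of a dense block $A$ of height $b$ has $c(U)\le1\le Kb|A|$, so Lemma~\ref{lem:thin} bounds $|U|$. Let $S'$ be the smaller of the two sign classes of $V$ given by Claim~\ref{clm:signs}. For $c\in C_S$,
\[
|c(U)+2c(S')-c(S)|=|2c(S')-c(V)|=\Big|\sum_{j\in V}\sigma_jc_j\Big|\le6\gamma.
\]
Scaling handles every $c\in C$ with $c(S)>0$, and the case $c(S)=0$ is trivial.
\end{proof}

\section{Showing That the Correction Is Necessary}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Index the coordinates by an $n\times n$ grid. For a row $r\in[n]$ and a set $Y\subseteq[n]$, define
\[
z^{r,Y}_{(r',s)}=\begin{cases}1&\text{if }r'=r,\ s\in Y,\\ 3^{-s}/n&\text{if }r'=r,\ s\notin Y,\\ 1/n&\text{if }r'\ne r.\end{cases}
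\]
Let $C$ consist of the positive multiples of these vectors. Its aspect ratio is $n3^n$.

\medskip\noindent
\emph{Sparsifiers are large.} Suppose a $(1\pm1/10)$-sparsifier of $C$ omits a set $Y$ of at least $n/2$ positions in row $r$. It then gives the same estimate for $z^{r,\emptyset}$ and $z^{r,Y}$. The first has sum at most $n$, and the second has sum larger by at least $\frac23|Y|\ge n/3$. The ratio of the two sums is at least $4/3>11/9$, a contradiction. So $\US(C,1/10)\ge m/2$.

\medskip\noindent
\emph{Witnesses are small.} Let $\tau=0$, and suppose $A$ is a block with $|A|\ge4$. All entries are positive, so $a>0$. Each of the two windows has ratio at most $2$, and they are disjoint because $(1+\gamma\chi)(1-\gamma)\le1$. Distinct values in $z^{r,Y}$ differ by a factor of at least $3$, and only the values $1$ and $1/n$ can repeat.

Take any $B\subseteq A$ of size $2$, and write $c^B=\lambda z^{r,Y}$. Then $z^{r,Y}$ is constant on $B$, and equals a smaller constant on $A\setminus B$. These constants must be $1$ and $1/n$. Thus any two coordinates of $A$ share a row, and that row contains no third coordinate of $A$. This is impossible, so every block has size at most $3$.

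Now take a witness of total size $\ell\ge1$, and one of its blocks $A$, of height $b$. Write $c^A=\lambda z^{r,Y}$; then $b\le\lambda$. At least $\ell-3-n$ coordinates of the witness lie outside both $A$ and row $r$, and $c^A$ equals $\lambda/n$ on each of them. Hence $(\ell-3-n)\lambda/n\le\rho b|A|\le3\lambda$, that is, $\ell\le4n+3$.
\end{proof}

\end{document}
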